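# Deterministic membership beyond one clock, and undecidability of deterministic separability for timed automata

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider finite timed words, and automata without silent transitions. NTA, DTA and ATA stand for nondeterministic, deterministic and alternating timed automata. We write $\mathrm{DTA}_k$ for the languages of DTA with at most $k$ clocks, and $\mathrm{DTA}_{k,h}$ if in addition all constants are at most $h$.

### Previous results

Whether an NTA is equivalent to a DTA is undecidable [Fin06, Tri06]. The best positive results I know are due to Clemente, Lasota and Piórkowski.

- Membership in $\mathrm{DTA}_k$ and in $\mathrm{DTA}_{k,h}$ is decidable for **one-clock NTA** [CLP22, Theorem 1.1]. It is HyperAckermann-hard for one-clock NTA and undecidable for two-clock NTA [CLP22, Theorem 1.5]. Without a bound on $k$, it is undecidable for one-clock NTA [CLP22, Theorem 1.3].
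- Given two NTA and $k$, it is decidable whether some $\mathrm{DTA}_k$ language *separates* them, that is, contains the first language and is disjoint from the second [CLP20]. Hence $\mathrm{DTA}_k$ membership is also decidable for deterministic input.

Separability without a bound on $k$ is posed as an open problem in both papers. It reduces to a synthesis problem whose undecidability was recently strengthened in [LLPP26], but that does not settle separability.

### New results

An NTA is *$r$-ambiguous* if every word has at most $r$ accepting runs, and *unambiguous* if $r=1$. Let $\mathcal B$ be the class of all Boolean combinations of

- languages of one-clock **alternating** timed automata, and
- languages of $r$-ambiguous NTA with **any number of clocks**, where $r$ is arbitrary and given with the automaton.

**Theorem A.** Given $L\in\mathcal B$ and $k,h\in\mathbb N$, it is decidable whether $L\in\mathrm{DTA}_k$ and whether $L\in\mathrm{DTA}_{k,h}$. If so, a witnessing DTA can be computed. Both problems are HyperAckermann-complete.

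This strictly extends [CLP22, Theorem 1.1]. The class $\mathcal B$ contains languages accepted by no NTA, and languages accepted by no one-clock ATA [LW08]. It also contains every language of metric temporal logic over finite timed words [OW07].

**Theorem B.** For unambiguous NTA with any number of clocks, $\mathrm{DTA}_k$ membership is PSPACE-complete (constants in binary, $k$ in unary). Hardness holds for every fixed $k$ and deterministic input. Universality, inclusion and equivalence of unambiguous NTA are in PSPACE.

Both theorems rest on an exact characterisation of the number of clocks needed, valid for all ATA (Theorem 3). The last result shows that the bound $k$ cannot be dropped from Theorem B, and it solves the open problem above.

**Theorem C.** It is undecidable whether two given NTA languages are separable by a DTA language. This holds even for disjoint languages of unambiguous NTA with two clocks and maximal constant 1. It is also undecidable whether one such automaton is equivalent to a DTA.

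## 2. Preliminaries

A timed word is a sequence $(a_1,t_1)\cdots(a_\ell,t_\ell)$ with real timestamps $t_1\le\dots\le t_\ell$. Let $W_t$ be the set of timed words with all timestamps at least $t$. A timed language is a set $L\subseteq W_0$. For a prefix $w\in W_0$ we count $t_0=0$ as a timestamp of $w$, write $t_w$ for its last timestamp, and put
$$R_w=\{u\in W_{t_w}: wu\in L\}.$$

Guards compare single clocks with integers. Constraints $x-y\sim j$, allowed in [CLP22], can be removed by storing their truth values in the location [BPDG98]. This preserves the clocks, the maximal constant, determinism and the number of accepting runs. Runs are sequences of transitions.

An *$m$-box* specifies for each clock which of $\{0\},(0,1),\dots,\{m\},(m,\infty)$ contains its value. An ATA with maximal constant $m$ has a finite set $Q$ of locations, some of them final, $d$ clocks, and an initial positive Boolean formula over $Q$. It assigns to each location, letter and $m$-box a positive Boolean formula over pairs $(q',Y)$, where $Y$ is a set of clocks to reset. NTA correspond to disjunctive formulas. ATA are closed under Boolean operations without adding clocks.

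A *configuration* is a pair $c=(q,\mu)$, where $\mu(x)\in\mathbb R\cup\{-\infty\}$ is the time at which clock $x$ was last reset. Initially all reset times are $0$. The language $L(c)$ consists of words starting no earlier than these reset times:

- the empty word is in $L(c)$ iff $q$ is final;
- $(a,t)u\in L(c)$ iff the formula for $q$, $a$ and the box of $t-\mu$ is true when $(q',Y)$ is read as "$u\in L(q',\mu[Y:=t])$".

Following [BL12, CLP22], let $G$ be the group of increasing bijections $\pi:\mathbb R\to\mathbb R$ with $\pi(t+1)=\pi(t)+1$. It acts on words and configurations, fixing $-\infty$. The *phase* of $t$ is $[t]=t+\mathbb Z\in\mathbb R/\mathbb Z$. For a set $S$ of phases, $G_S$ is the subgroup fixing every real with phase in $S$. Let $H=G_{\{[0]\}}$. The elements of $G$ needed below are obtained by piecewise linear interpolation.

Put $C_\tau=Q\times([\tau-m,\tau]\cup\{-\infty\})^d$. We use three basic facts.

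**(F1)** $L(\pi c)=\pi L(c)$ for $\pi\in G$. This holds because $\pi$ preserves boxes.

**(F2)** Let $L$ be the language of the automaton and let $\tau\ge t_w$. On $W_\tau$, the set $R_w$ agrees with a finite positive Boolean combination of sets $L(c)$, with $c\in C_\tau$, whose finite reset times are timestamps of $w$. To see this, unfold the automaton along $w$ and replace reset times below $\tau-m$ by $-\infty$.

**(F3)** Every $w\in W_0$ of length at most $\ell$ can be retimed, without changing its runs, so that all delays are multiples of $1/(\ell+1)$ in $[0,m+1]$. To see this, apply a suitable element of $H$, then shorten every delay above $m+1$ to $m+1$.

## 3. The exact number of clocks

Let $R\subseteq W_t$. A finite set $S$ of phases *supports* $(t,R)$ if
$$u\in R\iff\pi u\in R\qquad\text{whenever }\pi\in G_S\text{ and }u,\pi u\in W_t .$$
We do not require $[t]\in S$. This is what allows an exact clock count.

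For a phase $\theta$ and a small real $\varepsilon$, let $u^{\theta,\varepsilon}$ be $u$ with $\varepsilon$ added to all timestamps of phase $\theta$. Call $\theta$ *essential* for $(t,R)$ if there are $u\in W_t$ and $s\in\{+1,-1\}$ such that, for all sufficiently small $\varepsilon>0$, we have $u^{\theta,s\varepsilon}\in W_t$ and exactly one of $u$ and $u^{\theta,s\varepsilon}$ is in $R$. Let $E(t,R)$ be the set of essential phases.

**Lemma 1.** If $(t,R)$ has a support, then $E=E(t,R)$ is its least support.

*Proof.* Let $S$ be any support. A small shift of a phase outside $S$ is realised by an element of $G_S$, so $E\subseteq S$.

Now let $\pi\in G_E$ and $u,\pi u\in W_t$. For $\lambda\in[0,1]$ put $\pi_\lambda=(1-\lambda)\mathrm{id}+\lambda\pi\in G_E$ and $u_\lambda=\pi_\lambda u\in W_t$. It suffices to show that the truth of $u_\lambda\in R$ is locally constant in $\lambda$.

Fix $\lambda$. Choose disjoint open arcs around the phases that lie in $S$ or occur in $u_\lambda$. For $\lambda'$ near $\lambda$, the word $u_{\lambda'}$ arises from $u_\lambda$ by moving each phase within its arc, and phases in $E$ do not move. Perform these moves one at a time. Each intermediate word lies in $W_t$, since each of its timestamps occurs in $u_\lambda$ or $u_{\lambda'}$.

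Consider one move, from $z$ to $z^{\theta,s\eta}$ with $\eta>0$. The words $z^{\theta,s\varepsilon}$ with $0<\varepsilon\le\eta$ lie in $W_t$ and in one $G_S$-orbit. So either all or none of them are in $R$. Since $\theta$ is not essential, they are in $R$ iff $z$ is. ∎

In particular $E(\pi t,\pi R)=\pi E(t,R)$. By (F1) and (F2), the lemma applies to all pairs $(\tau,R_w\cap W_\tau)$ arising from an ATA language.

For an ATA, $R_w$ is a Boolean combination of unboundedly many sets $L(c)$. The next lemma shows that a small support nevertheless leaves only boundedly many possibilities. For an ATA with $n$ locations, $d$ clocks and maximal constant $m$, put
$$p=n\,\bigl(m(k+1)(d+1)+2\bigr)^d .$$

**Lemma 2.** Let $[0]\in S$ and $|S|\le k+1$. There are at most $2^{2^p}$ sets $R\subseteq W_0$ such that $S$ supports $(0,R)$ and $R$ agrees on $W_0$ with a finite Boolean combination of sets $L(c)$, $c\in C_0$.

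*Proof.* The group $G_S$ preserves $W_0$, $C_0$ and every such $R$. The set $S$ cuts $\mathbb R/\mathbb Z$ into at most $k+1$ arcs. Fix $d$ phases in each arc. Every $G_S$-orbit of $C_0$ has an element using only these phases and those of $S$. So there are at most $p$ orbits.

Split each arc at its midpoint into two open halves. Call a configuration *left* if its phases outside $S$ lie in left halves. Call a word *right* if its phases outside $S$ lie in right halves.

Any finite set of configurations is made left by a single element of $G_S$. As $R$ is $G_S$-invariant, we may assume that its Boolean combination uses only left configurations. Two left configurations in the same orbit are related by an element of $G_S$ that is the identity on the right halves. By (F1), they accept the same right words.

Thus, on right words, $R$ is a Boolean function of at most $p$ fixed sets, one per orbit. Every word of $W_0$ is made right by some element of $G_S$, so this function determines $R$. ∎

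Define
$$\kappa(L)=\sup_w|E(t_w,R_w)|.$$
Say that $L$ has *horizon $h$* if, for all $w$ and $\tau\ge t_w$, every phase in $E(\tau,R_w\cap W_\tau)$ is the phase of a timestamp of $w$ that is at least $\tau-h$. By (F1), (F2) and Lemma 1, the language of an ATA with maximal constant $m$ has horizon $m$.

**Theorem 3.** Let $L$ be accepted by an ATA with parameters $n,d,m$. For $k,h\in\mathbb N$ the following are equivalent.

1. $L\in\mathrm{DTA}_{k,h}$.
2. $\kappa(L)\le k$ and $L$ has horizon $h$.
3. $L$ is accepted by a DTA with $k$ clocks, constants at most $h$, and at most $(h(k+1)+2)^k\,2^{2^p}$ locations.

Consequently, $L\in\mathrm{DTA}_k\iff\kappa(L)\le k\iff L\in\mathrm{DTA}_{k,m}$.

The corresponding characterisation in [CLP22] covers one-clock nondeterministic input, and DTA that reset a clock at every step. We keep its idea of using orbits as locations.

*Proof.* The implication 3⇒1 is trivial. For 1⇒2, the horizon is given by the remark before the theorem. Each $R_w$ is empty or equals $L(c)\cap W_{t_w}$ for one configuration $c$ of the DTA, so it has a support of size at most $k$. We prove 2⇒3.

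*States.* To each $w$ we attach a state $Z_w=(t,R,\rho)$ with $t=t_w$ and $R=R_w$. Here $\rho$ is a partial map from $\{1,\dots,k\}$ to $\mathbb R$ such that $i\mapsto[\rho(i)]$ is a bijection from its domain onto $E(t,R)$.

For the empty word, $E(0,L)\subseteq\{[0]\}$. Set $\rho(1)=0$ if this set is nonempty, and let $\rho$ be empty otherwise.

The successor of $(t,R,\rho)$ on $(a,t')$, where $t'\ge t$, is $(t',R',\rho')$ with $R'=\{u:(a,t')u\in R\}$. The set $E(t,R)\cup\{[t']\}$ supports $(t',R')$, so it contains $E'=E(t',R')$. Define $\rho'$ as follows.

- Keep the values $\rho(i)$ with phase in $E'\setminus\{[t']\}$, and discard the others.
- If $[t']\in E'$, assign $t'$ to the least unused index. There is one because $|E'|\le k$.

This rule commutes with the action of $G$. By induction, $\rho(i)$ is the latest timestamp of $w$ in its phase. The horizon condition with $\tau=t$ therefore gives $\rho(i)\in[t-h,t]$.

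*Counting orbits.* The $G$-orbit of $Z_w$ contains a triple with $t=0$ in which all values of $\rho$ are multiples of $1/(k+1)$ in $[-h,0]$. There are at most $(h(k+1)+2)^k$ such maps $\rho$. For each of them, (F1), (F2) and Lemma 2 leave at most $2^{2^p}$ choices of $R$.

*Claim.* For fixed $Z_w$ and $a$, the orbit of the successor on $(a,t')$ depends only on the $h$-box of the values $t'-\rho(i)$, $i\in\operatorname{dom}\rho$.

Call the numbers $\rho(i)+j$, for integers $0\le j\le h$, *walls*. The times $t'\ge t$ with a given box form either a single point or an interval without walls. So it suffices to show that the orbit of the successor is locally constant at each $t'\ge t$ that is not a wall.

Put $\tau=\max(t,t'-\frac12)$ and $D=E(\tau,R\cap W_\tau)$. By Lemma 1, $D\subseteq E(t,R)$. By the horizon condition, each phase in $D$ is $[\rho(i)]$ for some $i$ with $\rho(i)\ge\tau-h$. If that phase were $[t']$, then $t'-\rho(i)$ would be an integer in $[0,h+\frac12]$, and $t'$ would be a wall. Hence $[t']\notin D$.

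For $t''\ge t$ near $t'$ we thus have $t''\ge\tau$, and some $\pi\in G_D$ maps $t'$ to $t''$. Let $(t'',R'',\rho'')$ be the successor on $(a,t'')$. Since $D$ supports $(\tau,R\cap W_\tau)$, we get $\pi R'=R''$ and $E'\subseteq D\cup\{[t']\}$. So $E(t'',R'')=\pi E'$ is $E'$ with $[t']$, if present, replaced by $[t'']$.

The two updates therefore keep the same indices, whose values $\pi$ fixes, and they assign the same new index, if any. Hence $\pi$ maps one successor to the other. This proves the claim.

*The automaton.* Its locations are the orbits of the states $Z_w$, starting with that of the empty word. An orbit is final if its component $R$ contains the empty word.

On a letter, the automaton tests the $h$-box of the clocks in $\operatorname{dom}\rho$ and moves to the orbit of the successor. It resets the clock $i$ with $\rho'(i)=t'$, if there is one; this index is determined by the new orbit. The transition is well defined by the claim, because $G$ preserves boxes and commutes with taking successors.

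By induction, after reading $w$ the location is the orbit of $Z_w$, and each clock $i\in\operatorname{dom}\rho$ was last reset at time $\rho(i)$. So the automaton accepts $L$. ∎

## 4. Proof of Theorem A

A *weighted automaton* is an NTA with rational initial, transition and final weights. It defines a function $f:W_0\to\mathbb Q$ by summing, over all runs, the product of the weights. These functions include the constants. They are closed under linear combinations, by disjoint union, and under products, by synchronous product with disjoint clocks.

If $f$ counts the accepting runs of an $r$-ambiguous NTA, its language has characteristic function $1-\prod_{i=1}^r(1-f/i)$. Passing to disjunctive normal form, every language in $\mathcal B$ is therefore effectively a finite union of sets
$$K\cap\{w:f(w)\ne0\},\tag{$*$}$$
where $K$ is given by a one-clock ATA and $f$ by a weighted automaton. Let $m$ bound the constants of both.

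For $w\in W_0$, let $v_w$ be the formal sum of the configurations that the weighted automaton reaches on $w$, with the run weights as coefficients. We translate these configurations by $-t_w$ and replace reset times below $-m$ by $-\infty$, so that they lie in $C_0$. Let $\langle v,u\rangle$ be the total weight of $u\in W_0$ read from a vector $v$. It is linear in $v$, and
$$f(w\cdot(u+t_w))=\langle v_w,u\rangle,\qquad\langle\pi v,\pi u\rangle=\langle v,u\rangle\quad(\pi\in H).$$

The next proof combines the use of Higman's lemma for one-clock automata [LW08, OW07] with the leading-term argument behind equivariant Hilbert basis theorems [Coh67, GL24].

**Proposition 4.** Emptiness is decidable for $\mathcal B$.

*Proof.* We bound the length $\ell$ of a shortest word $w$ in a nonempty set $(*)$. For $0\le j\le\ell$ write $w=w_j\cdot(u_j+t_j)$, where $w_j$ has length $j$ and last timestamp $t_j$. Put $v_j=v_{w_j}$.

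Apply (F2) to $K$ and $w_j$, and translate by $-t_j$. Let $X_j$ be the set of configurations in the resulting formula that accept $u_j$. The formula is positive, so $w_j\cdot(u+t_j)\in K$ whenever $u\in W_0$ is accepted from every element of $X_j$.

Let $\Phi_j\subset(0,1)$ be the set of nonzero fractional parts of the numbers $t_i-t_j$, $0\le i<j$. A configuration in $C_0$ is *over $\Phi_j$* if its finite reset times have fractional parts in $\Phi_j\cup\{0\}$. There are finitely many such configurations, and they include all those in $X_j$ and $v_j$.

Say that $\pi\in H$ *embeds $i$ in $j$* if $i<j$, $\pi\Phi_i\subseteq\Phi_j$ and $\pi X_i\subseteq X_j$. Put
$$U_j=\operatorname{span}\{\pi v_i:\ \pi\text{ embeds some }i\text{ in }j\}.$$
Vectors in $U_j$ involve only configurations over $\Phi_j$. Embeddings compose, so if $\pi$ embeds $i$ in $j$ then $\pi(v_i+U_i)\subseteq U_j$.

*Step 1: $v_j\notin U_j$.* Suppose otherwise. Since $\langle v_j,u_j\rangle\ne0$, some $\pi$ embedding some $i$ in $j$ satisfies $\langle\pi v_i,u_j\rangle\neq0$. Then $u=\pi^{-1}u_j$ is accepted from all of $X_i$, and $\langle v_i,u\rangle\ne0$. So $w_i\cdot(u+t_i)$ is a shorter word in $(*)$, a contradiction.

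*Step 2: encoding.* Order the configurations of the weighted automaton lexicographically, by location and then by reset times. The group $H$ preserves this order. The *leading configuration* of a nonzero vector is the greatest one with nonzero coefficient. By Step 1, all vectors in $v_j+U_j$ are nonzero. Choose $r_j\in v_j+U_j$ whose leading configuration $c_j$ is least.

Encode $(\Phi_j,X_j,c_j)$ as a word $z_j$, consisting of a header letter followed by one letter for each $\delta\in\Phi_j$, in increasing order. The letter for $\delta$ records, for $1\le e\le m$,

- the locations $q$ with $(q,\delta-e)\in X_j$, and
- the clocks whose reset time in $c_j$ is $\delta-e$.

The header comes from a disjoint alphabet. It records the location of $c_j$, and the same information for the reset times $0,-1,\dots,-m,-\infty$. The whole alphabet $\Gamma$ is finite and depends only on the automata. Also $|z_j|\le j+1$.

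*Step 3: if $i<j$, then $z_i$ is not a subsequence of $z_j$.* Suppose it is. Then the headers agree, and the matching gives an increasing injection $\Phi_i\to\Phi_j$. Extend it to $\pi\in H$. By the encoding, $\pi$ embeds $i$ in $j$ and $\pi c_i=c_j$. So $\pi r_i$ lies in $U_j$ and has leading configuration $c_j$. Subtracting a multiple of it from $r_j$ gives an element of $v_j+U_j$ with a smaller leading configuration, a contradiction.

Sequences $z_0,z_1,\dots$ of words over $\Gamma$ that satisfy Step 3 and $|z_j|\le j+1$ form a finitely branching tree. By Higman's lemma it has no infinite branch. By König's lemma it is finite, so its height is computable from $|\Gamma|$. This bounds $\ell$, and by (F3) only finitely many words need to be tested. ∎

*Proof of Theorem A.* A language $L\in\mathcal B$ is effectively an ATA language, say with maximal constant $m$. To decide $L\in\mathrm{DTA}_{k,h}$, enumerate the finitely many DTA $B$ with box guards that meet the bounds in Theorem 3(3). The symmetric difference of $L$ and $L(B)$ belongs to $\mathcal B$, so Proposition 4 decides whether $L=L(B)$. To decide $L\in\mathrm{DTA}_k$, take $h=m$.

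The height of the tree above is bounded by a hyper-Ackermannian function of $|\Gamma|$ [SS11]. The size of $\Gamma$ is elementary in the input, and all other work is elementary in the input and this height. So both problems lie in HyperAckermann, the class $\mathbf F_{\omega^\omega}$ of [Sch16]. Hardness already holds for one-clock NTA [CLP22, Theorem 1.5]. ∎

## 5. Proof of Theorem B

Call a weighted automaton *succinct*, relative to the input size, if

- it has polynomially many clocks;
- its locations, letters, maximal constant and weights have polynomial bit length, and the weights are integers;
- its weights are computable in polynomial space, where a transition is specified by source, letter, box, reset set and target.

The run-counting automaton of an NTA is succinct, even after removing constraints $x-y\sim j$. Differences and products of polynomially many uniformly given succinct automata are succinct.

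We use the following result [BFKM24, Section 4]. Let $X$ be a disjoint union of $b$ sets, each consisting of all $e$-element subsets of $\mathbb Q$ for some $e\le d$. In the vector space with basis $X$, every chain of $\operatorname{Aut}(\mathbb Q,<)$-invariant subspaces has at most $b\,(d+1)!$ strict inclusions.

**Lemma 5.** Whether a succinct weighted automaton defines the zero function is decidable in PSPACE.

*Proof.* Let $g$ be its function. By (F3) we may restrict to rational timestamps. Let $H_{\mathbb Q}$ consist of the elements of $H$ mapping $\mathbb Q$ onto $\mathbb Q$. Restriction to $\mathbb Q\cap(0,1)$ identifies this group with $\operatorname{Aut}(\mathbb Q,<)$. It has exponentially many orbits on the rational configurations in $C_0$. Within an orbit, a configuration corresponds to its set of nonzero fractional parts. So the cited result applies, with an exponential bound $\ell$.

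Let $V_j$ be the span of the vectors $v_w$ for rational $w$ of length at most $j$. It is $H_{\mathbb Q}$-invariant, because $\pi v_w=v_{w'}$, where $w'$ has the timestamps $\pi(t_i-t_w)-\pi(-t_w)$.

Reading a given letter after a given delay acts linearly on these vectors. So the chain $V_0\subseteq V_1\subseteq\cdots$ is constant from its first repetition on, and $V_\ell$ contains every $v_w$. As $g(w)$ is linear in $v_w$, a nonzero $g$ is nonzero on some word of length at most $\ell$.

By (F3), restrict the delays to multiples of $1/(\ell+1)$ in $[0,m+1]$. This gives a finite weighted automaton with exponentially many states and letters. Let $\alpha,\beta$ be its initial and final vectors, and $M_\sigma$ its transition matrices. We apply the sum-of-squares test used for finite automata (cf. [Tze96]):
$$(\alpha\otimes\alpha)\Bigl(I+\sum_\sigma M_\sigma\otimes M_\sigma\Bigr)^{\ell}(\beta\otimes\beta)=\sum_{j\le\ell}\binom{\ell}{j}\sum_{|w|=j}g(w)^2 ,$$
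where $w$ ranges over the restricted words. This number is zero iff $g$ is the zero function.

Iterated integer matrix products are computable in $\mathrm{NC}^2$ [Coo85], hence in polylogarithmic space. Our instance has exponential size, and its bits can be recomputed on demand in polynomial space. So polynomial space suffices. ∎

For unambiguous NTA, the run-counting functions $f,f'$ are characteristic functions. Inclusion means $f(1-f')\equiv0$. So inclusion, equivalence and universality are in PSPACE.

**Upper bound for membership.** Let $A$ be unambiguous, with language $L$ and characteristic function $f$. By Theorem 3 and Lemma 5, it suffices to build a succinct weighted automaton whose function $g$ is nonzero iff $\kappa(L)>k$.

A *valid* input consists of a word $w$, a separator letter at time $t_w$, and then an interleaving of words $u_0,\dots,u_k$ and markers $0,\dots,k$. The letters of $u_i$ are tagged with $i$. Marker $i$ carries a sign $s_i$ and has timestamp $\tau_i$. We require:

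- $t_w\le\tau_0<\dots<\tau_k<t_w+1$;
- marker $i$ precedes all letters of $u_i$ with timestamp $\tau_i$;
- if $\tau_i=t_w$ and $s_i=-1$, then $u_i$ has no letter at time $t_w$.

A succinct DTA with $O(k+1)$ clocks checks validity. Let $g$ vanish on invalid inputs. On valid inputs put
$$g=\prod_{i=0}^k\Bigl(f(wu_i)-\lim_{\varepsilon\downarrow0}f\bigl(w\,u_i^{[\tau_i],\,s_i\varepsilon}\bigr)\Bigr).$$
By the definition of essential phases, $g$ is nonzero iff some $(t_w,R_w)$ has at least $k+1$ of them.

The value $f(wu_i)$ is computed by a copy of $A$ that skips all other letters. The limit is computed by a second such copy, modified as follows. At marker $i$ it flags every clock whose value is an integer at most $m$. A reset removes the flag. In guards, a flagged clock with integer value $j$ is treated as having value $j+s_i\varepsilon$.

To see that this is correct, note that a small shift can change a comparison only if the clock value is an integer at most $m$ and exactly one of the reset and the test is shifted. In that case the reset lies in $w$, the test lies in $u_i$, and both have phase $[\tau_i]$. Such a test follows marker $i$, so the clock is flagged. Conversely, a flagged clock was last reset in phase $[\tau_i]$ before marker $i$, hence in $w$.

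Taking differences and products gives a succinct automaton for $g$.

**Lower bound.** Emptiness of DTA is PSPACE-hard [AD94]. Fix $k$ and fresh letters $a,b$. Given a DTA $A$, let $L'$ consist of the words of $L(A)$ followed by $a^{k+1}b$, where $b$ occurs exactly one time unit after one of the $a$'s. A DTA with $k+1$ additional clocks accepts $L'$.

If $L(A)$ is empty, then $L'=\emptyset\in\mathrm{DTA}_k$. Otherwise, extend a word of $L(A)$ by $k+1$ letters $a$ at distinct times within half a time unit. All their phases are essential, so $L'\notin\mathrm{DTA}_k$. This proves Theorem B. ∎

## 6. Proof of Theorem C

We reduce from the domino problem. Given a finite set $T$ of tiles with horizontal and vertical compatibility relations, it is undecidable whether $T$ tiles $\mathbb Z^2$ [Ber66]. By compactness, if it does not, then it fails to tile some $n\times n$ square.

Each run of our automata follows one process, called a *token*. A token can check one column of a tiling against one other sequence of events, to which it points. It cannot check that this other sequence belongs to a surviving token. We overcome this with a binary counter, which forces any $n$ tokens that survive together to point to one another in a chain at some moment.

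### The construction

Let $\overline T$ be a set of *marked* copies of the tiles.

- A *control row* has the form $\mathtt o^*\,s\,\mathtt o^*\,\#$. Its letter $s\in\{\mathtt{flip},\mathtt{birth}_+,\mathtt{birth}_-\}$ is its *signal*.
- A *tile row* has the form $T^*\,\overline T\,T^*\,\#$.
- A *block* is a control row followed by one or more tile rows.
- A timed word is *well formed* if its letters form a sequence of blocks followed by the letter "?".

Each birth event starts a token. This is a deterministic process with two clocks $x,y$, one bit, and some further finite memory. At birth both clocks are reset and the bit is 1. On later events other than "?", the token obeys the rules below, and it dies when a requirement fails. Clock values are read before resets.

**(T1) Clocks.** We require $x\le1$ and $y\le1$. An event is an *own event* of the token if $x=1$, and a *target event* if $y=1$. Each clock equal to 1 is reset. The birth also counts as an own event. From the birth row on, each row must contain exactly one own event, and it must not be the letter $\#$.

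**(T2) Signals.** If the signal is the own event, the bit is set to 1. If the signal comes later in its row than the own event, the bit must be 1; it is then set to 0, and $y$ is reset. A signal that comes earlier than the own event has no effect under this rule.

**(T3) Births.** A birth must come later in its row than the own event, with $0<x<1$.

**(T4) Tiles.** In a tile row, the token's tile is the tile at its own event. Any tile at a later target event in that row must be a permitted right neighbour of the token's tile. The token's tiles in consecutive tile rows of a block must be vertically compatible. In each block, the token's tile must be marked at least once. This last condition is checked at the first event after the block, even if that event is "?".

A token *accepts* if it is alive at "?" and $x=1$ there. The NTA $A_+$ checks well-formedness, guesses one $\mathtt{birth}_+$ event, and accepts if the token born there accepts. The NTA $A_-$ does the same with $\mathtt{birth}_-$. Both have two clocks and maximal constant 1, and both are computable from $T$.

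Suppose that a token $\alpha$ survives the birth of a token $\beta$. By (T3), the own event of $\alpha$ in that row occurs strictly between 0 and 1 time units before the birth. By (T1), the own events of each token are one time unit apart, one per row. This gives:

**(O)** While both tokens live, $x_\alpha-x_\beta\notin\mathbb Z$. In each row that both complete, the own event of the older token precedes that of the younger.

So at most one token accepts any word. Hence $A_+$ and $A_-$ are unambiguous, and their languages are disjoint.

### Forcing a chain

Say that $\alpha$ *follows* $\beta$ if $y_\alpha=x_\beta$. Rule (T1) treats both clocks alike. So while both tokens live, this relation persists until a signal comes later in its row than the own event of $\alpha$.

**Lemma 6.** Suppose that, in a prefix of a well-formed word, $n$ tokens born before a birth event $e$ survive $e$. Then $T$ tiles the $n\times n$ square.

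*Proof.* Let the tokens be $\alpha_1,\dots,\alpha_n$, from oldest to youngest. For $j=n,n-1,\dots,1$ we find a signal $e_j$ before $e$ such that

- $e_j$ is an own event of $\alpha_j$, and
- just after $e_j$, $\alpha_i$ follows $\alpha_{i+1}$ for all $j\le i<n$.

Let $e_n$ be the birth of $\alpha_n$. Suppose $e_j$ has been found and $j>1$. By (O), it comes later than the own event of $\alpha_{j-1}$. So by (T2), just after $e_j$ the token $\alpha_{j-1}$ has bit 0 and follows $\alpha_j$.

Let $e_{j-1}$ be the first signal after $e_j$ that does not come earlier in its row than the own event of $\alpha_{j-1}$. By (T3), $e$ is such a signal, so $e_{j-1}$ exists and is no later than $e$. When it arrives, the bit of $\alpha_{j-1}$ is still 0. Since $\alpha_{j-1}$ survives, (T2) forces $e_{j-1}$ to be its own event. In particular $e_{j-1}\ne e$.

By (O), no signal after $e_j$, up to and including $e_{j-1}$, comes later in its row than the own event of any of $\alpha_{j-1},\dots,\alpha_n$. So $\alpha_i$ still follows $\alpha_{i+1}$ for $j-1\le i<n$. This completes the induction.

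The block containing $e_1$ has no other signal, and it ends before $e$. In each of its tile rows, the own event of $\alpha_{i+1}$ is a target event of $\alpha_i$, and it comes after the own event of $\alpha_i$. By (T4), the tiles of $\alpha_1,\dots,\alpha_n$ in this block form a correctly tiled rectangle with $n$ columns. Each column contains a mark, and each row contains at most one. So there are at least $n$ rows. ∎

**Lemma 7.** If $T$ does not tile $\mathbb Z^2$, then $L(A_+)$ is a DTA language.

*Proof.* Choose $n$ such that $T$ does not tile the $n\times n$ square. By Lemma 6, at most $n-1$ older tokens survive any birth. So at most $n$ tokens are alive after any prefix of a well-formed word.

A DTA with $2n$ clocks checks well-formedness and simulates all living tokens in $n$ slots, remembering their signs. At a birth it first frees the slots of the tokens that die, and then puts the new token in the first free slot. It accepts iff a token of sign $+$ accepts. ∎

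**Lemma 8.** If $T$ tiles $\mathbb Z^2$, then no DTA language separates $L(A_+)$ from $L(A_-)$.

*Proof.* Fix a tiling $\gamma:\mathbb Z^2\to T$, a number $N$, and reals $0<p_1<\dots<p_N<1$. We build a word in which $N$ tokens are born and none dies. Row number $r=0,1,\dots$ has $N$ letters at the times $r+p_1,\dots,r+p_N$, followed by $\#$ at time $r+1$.

Write $B_j$ for a control row with a birth at position $j$, of sign $+$ for even $j$ and $-$ for odd $j$. Write $P_j$ for a control row with $\mathtt{flip}$ at position $j$. Let $F_0$ be the empty sequence and $F_j=F_{j-1}P_jF_{j-1}$. The control rows of our word are, in order,
$$B_1F_0\;B_2F_1\;\cdots\;B_NF_{N-1}.$$
Each is followed by $N$ tile rows, specified below. Token $j$ is the token born at position $j$.

Every reset happens at a time $r+p_j$, and the next row has exactly one event one time unit later. So (T1) holds, and the own event of token $j$ is always at position $j$. Rule (T3) holds because births move to the right.

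For (T2), induction on $j$ shows the following. If tokens $1,\dots,j$ have bit 0, then $F_j$ respects (T2), leaves all their bits equal to 1, and does not affect younger tokens. Now $B_j$ sets the bits of tokens $1,\dots,j-1$ to 0 and creates token $j$ with bit 1. After $F_{j-1}$ all $j$ bits are 1, as $B_{j+1}$ requires.

After each control row, the youngest token follows itself, and every other token follows a strictly younger one. Give the youngest token depth 0. Give every other token depth one more than that of the token it follows. In the $i$-th tile row of the block, put the tile $\gamma(-\mathrm{depth}(j),i)$ at position $j$, or any tile if token $j$ is not yet born. Mark position $i$. Then (T4) holds.

Let $w$ be the resulting word and $r$ its number of rows. Token $j$ accepts $w\,(?,r+p_j)$. So this word lies in $L(A_+)$ for even $j$, and in $L(A_-)$ for odd $j$.

Now take any DTA with $k$ clocks, and let $N=2k+2$. After $w$, each clock has an integer value for at most one time $t\in(r,r+1)$. These times cut $(r,r+1)$ into at most $2k+1$ points and open intervals, and acceptance of $w\,(?,t)$ is constant on each of them. Two consecutive times $r+p_j$ and $r+p_{j+1}$ lie in the same piece. So the DTA does not separate the two languages. ∎

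If $L(A_+)$ is a DTA language, then it is itself a separator. By Lemmas 7 and 8, the following are therefore equivalent:

1. $T$ does not tile $\mathbb Z^2$.
2. $L(A_+)$ is a DTA language.
3. Some DTA language separates $L(A_+)$ from $L(A_-)$.

This proves Theorem C. ∎

The DTA in Lemma 7 has maximal constant 1, so both problems remain undecidable under any fixed bound $h\ge1$ on the constants. The reduction uses two clocks and the order of time. It does not settle separability for one-clock automata, or for register automata with equality only.
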